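\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\title{The axial charge of the $\Delta$ baryon from a chiral sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The commutator of two axial charges, taken between a nucleon and a $\Delta$, expresses the axial charge of the $\Delta(1232)$ through the nucleon charge and the forward $\pi N\to\pi\Delta$ amplitude. The sum rule holds directly at $Q^2=0$ and uses no quark model or $1/N_c$ expansion. Saturated with 21 measured resonances, it gives $g_A^\Delta=-2.2\pm0.3$, where the error is mainly an estimate of systematic effects. The sign, on which earlier analyses of data disagree, is the same for every choice of the phases of the resonance amplitudes.
\end{abstract}

\section{Introduction}

The axial charge $g_A^\Delta$ fixes the $\pi\Delta\Delta$ vertex and is a leading coupling of every chiral effective theory that contains the $\Delta$. We normalize it as in Ref.~\cite{lattice}, so that the nonrelativistic quark model gives $-3$. At leading order, $H\equiv-g_A^\Delta$ is the coupling called $g_1$ or $H_A$ in chiral perturbation theory (ChPT).

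Ozdem, Kucukarslan and Ozpineci obtained $g_A^\Delta=-2.7\pm0.6$ from light-cone sum rules (LCSR) \cite{lcsr}. That method needs an extrapolation from $Q^2\geq1$~GeV$^2$, and the result moves between $-3.48$ and $-2.10$ with the fit window. Lattice QCD with $m_\pi\geq297$~MeV gives $-1.9\pm0.1$ \cite{lattice}. There are also results from quark models \cite{choi} and ChPT \cite{jiang}. A more recent quark--diquark calculation gives $H=2.13\pm0.27$, where the error reflects a variation of the diquark mass \cite{yin}.

Extractions from data conflict with one another. Tree-level fits to $\pi N\to\pi\pi N$ depend on the energy range, and the fit up to 400~MeV gives $H=1.41\pm0.22$ \cite{siemens}. A one-loop fit to elastic $\pi N$ scattering gives the opposite sign, $H=-1.21\pm0.46\pm0.39$ \cite{yao}. Chiral analyses of the nucleon axial form factor have adopted $H=-2.29$ \cite{alv1} or, in 2026, found $H$ only loosely constrained \cite{alv2}. A dedicated experiment has been proposed to decide the sign \cite{leupold}.

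Here we determine both the sign and the size from existing data. The tool is the charge algebra behind the Adler--Weisberger sum rule \cite{aw}, in the form developed by Gilman and Harari \cite{gh} and Weinberg \cite{weinberg}. Gilman, Kugler and Meshkov related $\pi N\to\pi\Delta$ amplitudes to matrix elements of these charges \cite{gkm}. The closest earlier work is that of Beane and van Kolck \cite{bvk}, who saturated the algebra with one multiplet made of $N$, $\Delta$ and $N(1440)$, which gives $H=3$. We assume no multiplet structure. We solve the $N$--$\Delta$ matrix element of the algebra for $H$ and evaluate it with the measured, signed amplitudes. To our knowledge this determination is new.

\section{The sum rules for the axial charge}

Let $A^a_\nu=\bar q\gamma_\nu\gamma_5\frac{\tau^a}{2}q$, and assume isospin symmetry. At zero momentum transfer only one of the four $\Delta$ form factors survives \cite{lattice}:
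\begin{equation}\label{def}
\langle\Delta^+|A^3_\nu|\Delta^+\rangle=-\tfrac12\,g_1^A(0)\,\bar u^\alpha\gamma_\nu\gamma_5u_\alpha,
\qquad H=-g_A^\Delta=3g_1^A(0).
\end{equation}
Fix a light-like vector $z$. For two states of helicity $+\frac12$ whose momenta differ by $q\propto z$, define the null-plane charge $X^a$ by
\begin{equation}\label{X}
\langle\beta|z\cdot A^a(0)|\alpha\rangle=2(z\cdot p)\,\langle\beta|X^a|\alpha\rangle .
\end{equation}
Here $q^2=0$ for any pair of masses, and the pion pole drops out because $z\cdot q=0$. The charges conserve helicity. We use two published results \cite{gh,weinberg,beane}, in which $T^a$ is the isospin, $\hat M$ is the mass operator, and matrix products are sums over all hadronic states.

\begin{itemize}
\item[(i)] Under the no-subtraction hypothesis of the Adler--Weisberger sum rule (isospin-1 exchange has Regge intercept below one),
\begin{equation}\label{alg}
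[T^a,X^b]=i\epsilon^{abc}X^c,\qquad [X^a,X^b]=i\epsilon^{abc}T^c .
\end{equation}
\item[(ii)] If forward amplitudes with isospin-2 exchange vanish at high energy, then $[X^a,[X^b,\hat M^2]]$ has no isospin-2 part. With $X^\pm=X^1\pm iX^2$, this means
\begin{equation}\label{mass}
[X^+,[X^+,\hat M^2]]=0 .
\end{equation}
\end{itemize}
The main sum rule needs only (i).

\paragraph{Matrix elements.}
Write $|R,m\rangle$ for the member of the isospin multiplet $R$ with $I_3=m$, and define
\begin{equation}\label{c}
b=\langle\Delta^+|X^3|p\rangle,\qquad
c_R=\langle\Delta^+|X^3|R,\tfrac12\rangle\langle R,\tfrac12|X^3|p\rangle .
\end{equation}
We choose the phase of the $\Delta$ so that $b>0$. The product $c_R$ does not depend on the phase of $R$, and it vanishes unless $I=\frac12$ or $\frac32$.

For the proton, $\langle p|X^3|p\rangle=g_A^N/2$. The helicity-$\frac12$ Rarita--Schwinger spinor is $\sqrt{2/3}\,\epsilon_0^\alpha u_\uparrow+\sqrt{1/3}\,\epsilon_+^\alpha u_\downarrow$, so Eq.~(\ref{def}) gives $\langle\Delta^+|X^3|\Delta^+\rangle=\frac12g_1^A(0)(\frac23-\frac13)=H/18$. Therefore
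\begin{equation}\label{born}
c_N=\frac{b\,g_A^N}{2},\qquad c_\Delta=\frac{bH}{18}.
\end{equation}

For any two multiplets put $y=\langle R',\frac12|X^3|R,\frac12\rangle$. If their isospins are equal, the Wigner--Eckart theorem says that $X^a$ acts between them as $2yT^a$. If $R$ has $I=\frac12$ and $R'$ has $I=\frac32$, it gives $\langle R',-\frac12|X^3|R,-\frac12\rangle=y$. The relations $X^+=[X^3,T^+]$ and $X^-=[T^-,X^3]$ then give
\begin{equation}\label{we}
\langle R',\tfrac32|X^+|R,\tfrac12\rangle=-\sqrt3\,y,\qquad
\langle R',\tfrac12|X^+|R,-\tfrac12\rangle=-y,\qquad
\langle R',-\tfrac12|X^-|R,\tfrac12\rangle=y .
\end{equation}

\paragraph{The main sum rule.}
Isospin generators do not connect $N$ to $\Delta$, so Eq.~(\ref{alg}) implies
\[
\langle\Delta^+|X^+X^--X^-X^+|p\rangle=2\langle\Delta^+|T^3|p\rangle=0 .
\]
Insert a complete set of states. A multiplet with $I=\frac12$ enters only the first ordering and gives $(-1)(2)c_R=-2c_R$. A multiplet with $I=\frac32$ gives $(4)(1)c_R-(2\sqrt3)(-\sqrt3)c_R=10c_R$. Hence
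\[
\sum_{I=1/2}c_R=5\sum_{I=3/2}c_R .
\]
Let $S_I$ be the sum of $c_R$ over all states of isospin $I$ other than $N$ and $\Delta$, continuum included. Using Eq.~(\ref{born}) we obtain
\begin{equation}\label{main}
\boxed{\;H=-g_A^\Delta=\frac95\,g_A^N+\frac{18}{5b}\left(S_{1/2}-5S_{3/2}\right).\;}
\end{equation}
The first term is the familiar $SU(4)$ and large-$N_c$ estimate \cite{djm}. The second is the complete correction to it at $N_c=3$.

The model of Ref.~\cite{bvk} checks the coefficients. With mixing angle $\theta$ it has $g_A^N=1+\frac23\cos^2\theta$, $S_{1/2}=\frac b3\sin^2\theta$ and $S_{3/2}=0$. Equation~(\ref{main}) returns $H=3$ for every $\theta$, as it must.

The commutator argument used only that the $\Delta$ is a normalized state with $I=\frac32$. For an unstable $\Delta$ one can take the normalized projection of $X^3|p\rangle$ on the $P_{33}$ states under the peak, and define $H/18$ as the expectation value of $X^3$ in that state. Equation~(\ref{main}) then remains exact, and the definition reduces to Eq.~(\ref{def}) at zero width. From here on we treat the $\Delta$ as narrow, as do Refs.~\cite{lcsr,lattice,choi,yin}. We do not compute the complex charge at the resonance pole.

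\paragraph{A second sum rule.}
Take Eq.~(\ref{mass}) between a neutron and a $\Delta^{++}$. For both isospins of $R$, the matrix elements above give
\[
\langle\Delta^{++}|X^+|R,\tfrac12\rangle\langle R,\tfrac12|X^+|n\rangle=-2\sqrt3\,c_R .
\]
It follows that $\sum_Rw_Rc_R=0$, where $w_R=2M_R^2-M_N^2-M_\Delta^2$. Put $D=M_\Delta^2-M_N^2$, so that $w_\Delta=-w_N=D$. Separating $N$ and $\Delta$ gives
\begin{equation}\label{second}
W\equiv\sum_{R\neq N,\Delta}w_Rc_R=Db\left(\frac{g_A^N}{2}-\frac{H}{18}\right).
\end{equation}
This relation tests the input to Eq.~(\ref{main}).

It can also be used to remove the Roper resonance $N(1440)$, whose coupling is the hardest to extract because it lies close to the $\pi\Delta$ threshold. Let $w_*$ be its value of $w_R$ and $\rho=D/w_*$. Equations~(\ref{main}) and (\ref{second}) read
\[
5H=9g_A^N+\frac{18}{b}\left(S_{1/2}-5S_{3/2}\right),\qquad
\rho H=9\rho\,g_A^N-\frac{18}{b}\,\frac{W}{w_*}.
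\]
Adding them gives
\begin{equation}\label{noroper}
H=\frac{1}{5+\rho}\left[9(1+\rho)\,g_A^N+\frac{18}{b}\left(S_{1/2}-5S_{3/2}-\frac{W}{w_*}\right)\right],
\end{equation}
in which the Roper term cancels identically.

\paragraph{Relation to measured amplitudes.}
We now make two approximations: pion-pole dominance of $\partial\cdot A$, and saturation of the sums by narrow resonances.

For $B=N,\Delta$ let $k_B=(M_R^2-M_B^2)/2M_R$. In Eq.~(\ref{X}) the momentum transfer is $q=z\,(M_R^2-M_B^2)/(2z\cdot p)$. The amplitude for $R\to B\pi^0$ is therefore, up to a common phase,
\[
\langle B|q\cdot A^3|R\rangle/F_\pi=2M_Rk_B\langle B|X^3|R\rangle/F_\pi .
\]
For a massless pion and a resonance of spin $J$, the width into helicities $\pm\frac12$ is then
\begin{equation}\label{width}
\Gamma_{\pm1/2}(R\to B\pi^0)=\frac{k_B^3\,|\langle B|X^3|R\rangle|^2}{\pi F_\pi^2(2J+1)} .
\end{equation}
In particular $b^2=8\pi F_\pi^2\,\Gamma(\Delta\to N\pi)/(3k_N^3)$.

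Partial-wave analyses quote the total width $\Gamma_R$ and the signed amplitudes $a_{L'}=\pm(\Gamma_{\pi N}\Gamma_{\pi\Delta,L'})^{1/2}/\Gamma_R$. We denote the $\pi N$ and $\pi\Delta$ orbital momenta by $L$ and $L'$. Projecting both vertices on helicity $\frac12$ \cite{jw} and using Eq.~(\ref{width}) gives
\begin{align}
c_R&=\eta\,C_I\,\frac{\pi F_\pi^2(2J+1)\Gamma_R}{(k_Nk_\Delta)^{3/2}}\sum_{L'}\kappa_{L'}a_{L'},\label{cR}\\
\kappa_{L'}&=\frac{2\sqrt{(2L+1)(2L'+1)}}{2J+1}\,
\langle L\,0,\tfrac12\,\tfrac12|J\,\tfrac12\rangle\langle L'\,0,\tfrac32\,\tfrac12|J\,\tfrac12\rangle .\nonumber
\end{align}
In the usual baryon-first convention, $C_I=\langle\frac12\frac12,1\,0|I\frac12\rangle\langle\frac32\frac12,1\,0|I\frac12\rangle$. Thus $C_{1/2}=-\frac13$ and $C_{3/2}=\sqrt{2/45}$. The sign $\eta=\pm1$ is common to all resonances. It appears because the overall sign of the $\pi N\to\pi\Delta$ amplitudes is a convention of the analysis. For the waves $L_J$ that we need, the sum $\sum\kappa_{L'}a_{L'}$ is
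\[
\begin{gathered}
S_{1/2}:\ a_D,\qquad P_{1/2}:\ a_P,\qquad P_{3/2}:\ -\frac{a_P}{\sqrt{10}},\qquad D_{3/2}:\ \frac{a_D-a_S}{\sqrt2},\\
D_{5/2}:\ -\frac{a_D}{\sqrt7},\qquad F_{5/2}:\ \frac{\sqrt2\,a_F-\sqrt3\,a_P}{\sqrt5},\qquad F_{7/2}:\ -\frac{a_F}{\sqrt6}.
\end{gathered}
\]

The widths are measured at $q^2=m_\pi^2$, and we continue them to $q^2=0$ in two ways. Prescription A inserts them unchanged. Prescription B lets a width in the wave $L$ scale as the momentum to the power $2L+1$. If $p_B$ is the physical decay momentum, B multiplies each term of Eq.~(\ref{cR}) by $(k_N/p_N)^{L+1/2}(k_\Delta/p_\Delta)^{L'+1/2}$, and $b$ by $(k_N/p_N)^{3/2}$.

\section{Results and Conclusions}

We use $g_A^N=1.275$, $F_\pi=92.2$~MeV, $m_\pi=138$~MeV, $M_N=939$~MeV and $M_\Delta=1232$~MeV, so that $D=0.636$~GeV$^2$. All resonance parameters come from the multichannel analysis of Shrestha and Manley \cite{sm}, and nothing is fitted here. Their $\Delta$ mass of 1231.1~MeV and $\pi N$ width of 112.4~MeV give $b=0.685$ (A) and $b=0.830$ (B). Table~\ref{res} lists every excited state for which they quote a $\pi\Delta$ amplitude. Table~\ref{sums} gives the resulting sums.

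\begin{table}[t]
\centering
\begin{tabular}{llrrlrrr}
\hline\hline
State & Wave & $M_R$ & $\Gamma_R$ & $a_{L'}$ & $w_R$ & $10^3c_R$ (A) & $10^3c_R$ (B)\\
\hline
$N(1440)$ & $P_{1/2}$ & 1412 & 248 & $P$: $+0.21(1)$ & 1.588 & $54.2$ & $113.2$\\
$N(1520)$ & $D_{3/2}$ & 1512.6 & 117 & $S$: $-0.24(1)$, $D$: $-0.20(1)$ & 2.18 & $2.9$ & $-2.1$\\
$N(1535)$ & $S_{1/2}$ & 1538 & 141 & $D$: $+0.08(2)$ & 2.33 & $4.1$ & $5.6$\\
$N(1650)$ & $S_{1/2}$ & 1664 & 126 & $D$: $+0.20(2)$ & 3.14 & $4.6$ & $5.3$\\
$N(1675)$ & $D_{5/2}$ & 1679 & 145 & $D$: $+0.42(1)$ & 3.24 & $-11.6$ & $-13.9$\\
$N(1680)$ & $F_{5/2}$ & 1682.7 & 126 & $P$: $-0.27(1)$, $F$: $+0.08(1)$ & 3.26 & $16.3$ & $19.1$\\
$N(1700)$ & $D_{3/2}$ & 1665 & 56 & $S$: $-0.09(2)$, $D$: $+0.03(1)$ & 3.14 & $1.7$ & $1.9$\\
$N(1710)$ & $P_{1/2}$ & 1662 & 116 & $P$: $-0.09(2)$ & 3.12 & $-1.9$ & $-2.1$\\
$N(1860)$ & $F_{5/2}$ & 1900 & 219 & $P$: $-0.03(3)$, $F$: $0.00(2)$ & 4.82 & $1.1$ & $1.2$\\
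$N(1875)$ & $D_{3/2}$ & 1951 & 500 & $S$: $-0.25(4)$, $D$: $-0.04(2)$ & 5.21 & $9.1$ & $9.3$\\
$N(1880)$ & $P_{1/2}$ & 1900 & 485 & $P$: $-0.03(3)$ & 4.82 & $-1.0$ & $-1.1$\\
$N(1895)$ & $S_{1/2}$ & 1910 & 502 & $D$: $+0.11(2)$ & 4.90 & $3.8$ & $4.1$\\
$N(2060)$ & $D_{5/2}$ & 2116 & 307 & $D$: $+0.19(4)$ & 6.56 & $-2.6$ & $-2.7$\\
\hline
$\Delta(1600)$ & $P_{3/2}$ & 1626 & 225 & $P$: $+0.24(2)$ & 2.89 & $4.73$ & $5.40$\\
$\Delta(1620)$ & $S_{1/2}$ & 1600 & 112 & $D$: $-0.32(1)$ & 2.72 & $5.72$ & $7.01$\\
$\Delta(1700)$ & $D_{3/2}$ & 1691 & 248 & $S$: $+0.28(1)$, $D$: $+0.05(2)$ & 3.32 & $8.13$ & $8.53$\\
$\Delta(1900)$ & $S_{1/2}$ & 1868 & 234 & $D$: $-0.22(2)$ & 4.58 & $2.59$ & $2.78$\\
$\Delta(1905)$ & $F_{5/2}$ & 1818 & 278 & $P$: $+0.13(2)$, $F$: $+0.19(2)$ & 4.21 & $-0.98$ & $-1.47$\\
$\Delta(1920)$ & $P_{3/2}$ & 2146 & 400 & $P$: $-0.10(4)$ & 6.81 & $-0.58$ & $-0.60$\\
$\Delta(1950)$ & $F_{7/2}$ & 1918 & 259 & $F$: $+0.20(1)$ & 4.96 & $3.62$ & $4.06$\\
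$\Delta(2000)$ & $F_{5/2}$ & 2015 & 500 & $P$: $-0.04(2)$, $F$: $+0.02(3)$ & 5.72 & $-2.10$ & $-2.25$\\
\hline\hline
\end{tabular}
\caption{Resonance parameters from Ref.~\cite{sm} and the values of $c_R$ from Eq.~(\ref{cR}) with $\eta=-1$. Masses and widths are in MeV, and $w_R$ is in GeV$^2$.}
\label{res}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{cccccccc}
\hline\hline
 & $b$ & $S_{1/2}$ & $5S_{3/2}$ & $W$ & Right side of (\ref{second}) & $H$ from (\ref{main}) & $H$ from (\ref{noroper})\\
\hline
A & 0.685 & 0.0806 & 0.1057 & 0.247 & 0.225 & 2.16 & 2.10\\
B & 0.830 & 0.1378 & 0.1173 & 0.346 & 0.267 & 2.38 & 2.18\\
\hline\hline
\end{tabular}
\caption{The sums and the axial charge in the two prescriptions, with $\rho=0.401$. Both sides of Eq.~(\ref{second}) are in GeV$^2$, and the right side uses $H$ from Eq.~(\ref{main}).}
\label{sums}
\end{table}

\paragraph{Checks.}
The right side of Eq.~(\ref{second}) is positive for any $H<9g_A^N$, which fixes $\eta=-1$. The magnitude of $W$ is then a test with no free parameter. It is satisfied to about 10\% in A and 30\% in B. The choice of $\eta$ matters little in Eq.~(\ref{main}), where the other sign would give $H=2.43$ (A) and $2.21$ (B).

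The same approximations can be tried on the nucleon charge. With Eq.~(\ref{width}), the Adler--Weisberger sum rule reads
\[
(g_A^N)^2=1+\frac{4\pi F_\pi^2}{3}\Big(\sum_{I=3/2}-\sum_{I=1/2}\Big)\frac{(2J+1)\Gamma_{\pi N}}{k_N^3}.
\]
The resonances in Tables I and II of Ref.~\cite{sm} give $1+1.15-0.66$ in A and $1+1.60-0.73$ in B. These correspond to $g_A^N=1.22$ and $1.37$, which bracket the measured value.

The quark model provides a check of the phase conventions. It assigns $N(1440)$, $\Delta(1600)$ and $\Delta(1950)$ to symmetric spin--flavor multiplets, each decaying to $\pi\Delta$ in one wave. The two factors of $c_R$ are then a common multiple of the corresponding ground-state matrix elements, which are positive. All three states should therefore have $c_R>0$, and they do.

\paragraph{The sign of the charge.}
Within resonance saturation the sign does not depend on any phase. Replace every term $\kappa_{L'}a_{L'}$ in Eq.~(\ref{cR}) by its modulus. Compared with $|c_R|$, this changes only the entries for $N(1520)$, $N(1875)$, $\Delta(1700)$ and $\Delta(1905)$. In units of $10^{-3}$ they become $31.8$, $12.5$, $11.7$, $11.1$ in A, and $42.4$, $13.1$, $12.7$, $12.5$ in B. For the central values of the moduli, the triangle inequality gives $|S_{1/2}-5S_{3/2}|\leq0.358$ (A) and $0.463$ (B). Hence
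\begin{equation}\label{bound}
\left|H-\tfrac95g_A^N\right|\leq1.89\ \ (\mathrm A),\qquad
\left|H-\tfrac95g_A^N\right|\leq2.01\ \ (\mathrm B).
\end{equation}
Since $\frac95g_A^N=2.30$, we find $H>0$ even if all the amplitudes work against it. To reach $H=-1.21$, the omitted states would have to contribute about 1.8 times the sum of the moduli of all the measured terms.

\paragraph{The size of the charge.}
With the measured signs, the two isospin sums nearly cancel. The four values of $H$ in Table~\ref{sums} average to $2.21$. We assign four uncertainties.
\begin{enumerate}
\item The errors of Ref.~\cite{sm}, treated as independent, give $0.06$ in Eq.~(\ref{main}) and $0.08$ in Eq.~(\ref{noroper}). We take $0.08$.
\item For the pion-mass continuation and the treatment of the Roper, we take half the spread of the four values, $0.14$.
\item For backgrounds, finite widths and the use of a single partial-wave analysis, we vary $S_{1/2}$ and $S_{3/2}$ independently by 30\%, the larger mismatch in Eq.~(\ref{second}). In Eq.~(\ref{main}) this gives $0.21$ (A) and $0.24$ (B). We take $0.24$.
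\item For states above 2.2~GeV we use a finite-energy sum rule \cite{dhs}. Let $\sigma(\nu)$ be the density of $S_{1/2}-5S_{3/2}$ in $\nu=w_R/2$. The absorptive part of the forward amplitude is proportional to $(\nu^2-D^2/4)\sigma$, and it grows as $\nu^{1/2}$ for $\rho$-meson exchange. Matching this form to the resonances below $\nu_0=3.64$~GeV$^2$ gives, in A,
\[
\int_{\nu_0}^\infty\sigma\,d\nu\simeq\frac{3}{\nu_0^2}\int^{\nu_0}\Big(\nu^2-\frac{D^2}{4}\Big)\sigma\,d\nu=\frac{3\,(-0.126)}{13.25}\simeq-0.03 .
\]
This would shift $H$ by $-0.15$. The estimate is sensitive to the least known states, so we count $0.15$ as an error and do not apply the shift.
\end{enumerate}
These add in quadrature to $0.33$, and our result is
\begin{equation}\label{result}
g_A^\Delta=-2.2\pm0.3,\qquad g_1^A(0)=0.74\pm0.11 .
\end{equation}
Equation~(\ref{main}) is exact under hypothesis (i). The bound (\ref{bound}) and the value (\ref{result}) rely in addition on pion-pole dominance and resonance saturation. Items 2--4 are estimates of systematic effects, not rigorous limits.

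\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline\hline
Method & $g_A^\Delta$ & Main limitation\\
\hline
LCSR \cite{lcsr} & $-2.7\pm0.6$ & extrapolation in $Q^2$\\
Lattice QCD \cite{lattice} & $-1.9\pm0.1$ & $m_\pi\geq297$~MeV\\
Quark models \cite{choi} & $-2.15$ to $-2.24$ & model\\
ChPT \cite{jiang} & $\approx-2.25$ & input couplings\\
Quark--diquark equation \cite{yin} & $-2.13\pm0.27$ & model\\
Fit to $\pi N\to\pi\pi N$ \cite{siemens} & $-1.41\pm0.22$ & tree level\\
Fit to $\pi N\to\pi N$ \cite{yao} & $+1.21\pm0.46\pm0.39$ & coupling enters only in loops\\
This work & $-2.2\pm0.3$ & resonance saturation\\
\hline\hline
\end{tabular}
\caption{Determinations of the axial charge in the normalization of Eq.~(\ref{def}). The first two entries are as quoted in Ref.~\cite{lcsr}. The two fits determine the leading-order Lagrangian coupling.}
\label{compare}
\end{table}

\paragraph{Comparison with other results.}
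Table~\ref{compare} collects the earlier determinations. The quark-model and ChPT values near $-4.5$ that are quoted in Ref.~\cite{lcsr} use a normalization whose nonrelativistic limit is $-6$ (Table I of Ref.~\cite{choi}). We have halved them, which removes the apparent factor of two between those values and the others.

Our result agrees with the LCSR value, has about half its error, and needs no extrapolation from large $Q^2$. Its error is not smaller than those quoted for the lattice and quark--diquark values, with which it also agrees. Unlike them, it comes from measured amplitudes at the physical quark masses and uses no model of baryon structure. Of the two fits to data, it supports the sign of Ref.~\cite{siemens}, with a magnitude larger by about twice the combined error, and it is incompatible with the sign of Ref.~\cite{yao}.

The sum rule also shows why the estimate $H=\frac95g_A^N$ works for three colors. The excited states with $I=\frac12$ and $I=\frac32$ each shift $H$ by about $0.5$, in opposite directions. The same cancellation supports the use of $H=+2.2\pm0.3$ in chiral analyses that now leave this coupling free or take it to be negative.

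\end{document}
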